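\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{Symmetric span of tree-like continua via sweepouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a tree-like continuum of symmetric span zero has span zero. As a consequence, if the plane contains uncountably many disjoint copies of a tree-like continuum, then that continuum has span zero. The proof rests on a mountain climbing lemma for continua, which serves both to build sweepouts of small width and to carry pairs of points along them. We also show that the plane continua of span zero are exactly those enclosed by circles of arbitrarily small min-max width, and that Cook's inequality for nested plane curves always holds for the symmetric span.
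\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The span of a continuum (a compact connected metric space) measures how far apart two points can stay while they cover the same ground. It was introduced by Lelek \cite{Lel} as the number
\[
\sigma(X)=\sup_{\pi_1(Z)=\pi_2(Z)}\ \min_{(x,y)\in Z}d(x,y),
\]
where $Z$ runs over subcontinua of $X\times X$ and $\pi_1,\pi_2$ are the projections. Arc-like continua have span zero. The converse fails \cite{Hoe1}, but it holds for hereditarily indecomposable continua, and this was the last step in the classification of homogeneous plane continua by Hoehn and Oversteegen \cite{HO1}.

In 1984, Davis \cite{Dav} introduced a variant in which the two points have to exchange places. Writing $Z^{-1}=\{(y,x):(x,y)\in Z\}$, the symmetric span of $X$ is
\[
s(X)=\sup_{Z=Z^{-1}}\ \min_{(x,y)\in Z}d(x,y).
\]
Clearly $s(X)\le\sigma(X)$. The dyadic solenoid has symmetric span zero and positive span (Example \ref{ex-solenoid}), but it is neither tree-like nor planar. To our knowledge, it has remained open whether a tree-like continuum, or a plane continuum, can behave in this way. Our main result settles this question.

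\begin{teo}\label{A}
If $X$ is a tree-like continuum and $s(X)=0$, then $\sigma(X)=0$.
\end{teo}

The question is tied to an older one: which continua admit uncountably many pairwise disjoint copies in the plane? Triods do not, by a theorem of Moore \cite{Moo}, while arc-like continua do, by a theorem of Roberts \cite{Rob}. Repov\v{s}, Skopenkov and \v{S}\v{c}epin \cite{RSS} proved that a tree-like continuum with this property has symmetric span zero, and Hoehn \cite{Hoe2} showed that it need not be arc-like. This left undecided whether it must have span zero. Combining \cite{RSS} with Theorem \ref{A}, we obtain the answer.

\begin{teo}\label{B}
If the plane contains uncountably many pairwise disjoint homeomorphic copies of a tree-like continuum $X$, then $\sigma(X)=0$.
\end{teo}

In particular, $X$ and all of its subcontinua have the fixed point property (see Theorem \ref{davis}). The closest earlier results that we know need strong additional assumptions. Oversteegen and Tymchatyn \cite{OT1} proved that homogeneous indecomposable plane continua have span zero. Hoehn and Oversteegen \cite{HO2} proved that a hereditarily indecomposable continuum lying in arbitrarily thin plane strips is arc-like.

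In the plane, span zero also has a variational description. Let $\gamma:\R/\mathbb{Z}\to\R^2$ be a simple closed curve. A sweepout of $\gamma$ by pairs of points is given by a path $(a_t,b_t)$ that joins the two boundary lines of the strip $\{a\le b\le a+1\}$. The min-max width of Ambrozio, Montezuma and Santos \cite{AMS} is
\[
\mathcal S(\gamma)=\inf_{\text{sweepouts}}\ \max_t|\gamma(a_t)-\gamma(b_t)|.
\]
We say that $\gamma$ encloses $X$ if $X$ lies in the bounded component of $\R^2\setminus\gamma$.

\begin{teo}\label{C}
For a continuum $X\subset\R^2$, the following are equivalent:
\begin{enumerate}
\item $s(X)=0$;
\item $\sigma(X)=0$;
\item $X$ is enclosed by simple closed curves of arbitrarily small min-max width.
\end{enumerate}
\end{teo}

One of these implications comes from a sharp inequality.

\begin{teo}\label{D}
If a simple closed plane curve $\gamma$ encloses a continuum $X$, then
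\[
s(X)\le s(\gamma)\le\mathcal S(\gamma).
\]
\end{teo}

Cook asked whether the span of a simple closed plane curve can exceed the span of a curve enclosing it (Problem 173 of the Houston Problem Book, see \cite{Pea}). This has been ruled out for special pairs of curves \cite{Wes,Hal}. Theorem \ref{D} rules it out for all pairs if the span is replaced by the symmetric span. We do not settle Cook's question for $\sigma$ itself.

Our method comes from the work of Ambrozio, Miranda and Montezuma \cite{AMM}. They find a curve that crosses the incidence set between a circle and a sweepout, and then use mountain climbing to pair points that are met at the same time. Lemma \ref{climb} is a version of both steps for arbitrary continua, and we apply it in three ways. First, it produces sweepouts of small width on each proper subcontinuum of $X$. Next, together with a lifting theorem of Hoehn and Oversteegen, it shows that these subcontinua have span zero. Finally, if $\sigma(X)>0$, it produces arbitrarily many disjoint balls of fixed radius in a finite tree, which is absurd. The use of separating subsets of $X\times[0,1]$ in the study of span goes back to \cite{OT3}, and the passage from proper subcontinua to the whole space follows an idea of \cite{OT2}. The last step is modelled on Eilenberg's ordering of a connected space whose square is separated by the diagonal \cite{Eil}.

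Section \ref{prelim} collects the tools. Sections \ref{induced}, \ref{proper} and \ref{tree} carry out the three steps of the proof of Theorem \ref{A}. Theorems \ref{C} and \ref{D} are proved in Section \ref{plane}, and Section \ref{examples} recalls two examples that mark the limits of the results.

\section{Definitions and preliminary results}\label{prelim}

All maps are continuous. We regard each continuum $X$ as a subset of a compact convex set $Q$ in a Hilbert space: the Hilbert cube in general, and a disc for plane continua. The open $\eta$-neighborhood of $X$ in $Q$ is denoted by $X_\eta$. Any two of its points are joined in it by a polygonal path. Limits of compact sets are taken in the Hausdorff metric, after passing to a subsequence if necessary. Limits of continua are continua.

We use two standard facts from \cite{Nad}. Each point of a continuum $C$ is joined to $C$ by an \emph{order arc}, that is, a continuous increasing family of subcontinua. There is also a \emph{Whitney map} $\mu$ on the space of subcontinua of $C$, which is continuous, strictly increasing, and zero on points.

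If $X$ is tree-like and $\eta>0$, the nerve of a suitable fine cover gives a finite tree $T$ and maps
\begin{equation}\label{nerve}
p:X\to T,\qquad \iota:T\to X_\eta,\qquad\text{with}\quad |\iota p(x)-x|<\eta .
\end{equation}
Subcontinua of tree-like continua are tree-like, and so are their images under maps with connected fibers \cite{McL}.

Observe that $s(X)=0$ if and only if no continuum in $X\times X$ that misses the diagonal contains two points $(x,y)$ and $(y,x)$. This property passes to subcontinua. We rely on the following two theorems.

\begin{thm}[Davis \cite{Dav}]\label{davis}
Let $C$ and $X$ be continua.
\begin{itemize}
\item[(i)] If $s(X)=0$ and $f:C\to X$ is onto, then every subcontinuum of $X$ is the image of a subcontinuum of $C$.
\item[(ii)] If $\sigma(X)=0$ and $f,f':C\to X$ satisfy $f(C)\subset f'(C)$, then $f(c)=f'(c)$ for some $c\in C$.
\end{itemize}
\end{thm}

\begin{thm}[Hoehn and Oversteegen \cite{HO1}, in the form given in \cite{HO2}]\label{lift}
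Let $Y$ be a hereditarily indecomposable continuum and $p:Y\to T$ a map to a graph. Let $U\subset T\times(0,1)$ be an open set separating $T\times\{0\}$ from $T\times\{1\}$ in $T\times[0,1]$. Then there is a map $\varphi:Y\to(0,1)$ with $(p(y),\varphi(y))\in U$ for all $y$.
\end{thm}

\begin{definition}
A \emph{sweepout} of a continuum $K$ is a map $h:K\times[0,1]\to\R$ with $h(\cdot,0)<0<h(\cdot,1)$. Its \emph{slices} are the sets $\{x:h(x,t)=0\}$, and its \emph{width} is the supremum of their diameters.
\end{definition}

The symmetric span enters through antisymmetric functions.

\begin{lem}\label{sign}
If $\eps>s(X)$, there are $\eta\in(0,\eps)$ and a map $g:X_\eta\times X_\eta\to\R$ such that $g(y,x)=-g(x,y)$, and $g(x,y)=0$ if and only if $|x-y|\le\eps$.
\end{lem}

\begin{proof}
The components of the open set $\{(x,y)\in X_\eta\times X_\eta:|x-y|>\eps\}$ are open and are permuted by the exchange of coordinates. For small $\eta$ none of them is invariant. Otherwise, a limit of their closures as $\eta\to0$ would show that $s(X)\ge\eps$. Give opposite signs to the two members of each exchanged pair. Set $g=\pm(|x-y|-\eps)$ on the components according to these signs, and $g=0$ elsewhere.
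\end{proof}

Suppose that the boundary of a disc is divided into four consecutive arcs. A continuum joining the first and third arcs meets every continuum joining the second and fourth. Conversely, a closed set that meets every path joining the first and third arcs contains a continuum joining the second and fourth. We call these facts the \emph{crossing property}. They give the following form of the mountain climbing theorem (compare \cite{Hom}, and Theorems 3.1 and 4.1 of \cite{AMM}).

\begin{lem}\label{climb}
Let $C$ and $A$ be continua, $f_0,f_1:C\to A$ maps, and $F\subset C\times A$ a closed set. Suppose that $F$ meets every subcontinuum of $C\times A$ that projects onto $A$ and meets the graphs of both $f_0$ and $f_1$. Then $F$ contains a continuum that projects onto $C$.
\end{lem}

In particular, the lemma applies to the zero set of a function that is $\le0$ on one graph and $\ge0$ on the other.

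\begin{proof}
Place $C$ and $A$ in the Hilbert cube $Q$, and extend $f_0,f_1$ to maps $Q\to Q$. Choose paths $\gamma_n$ and $\alpha_n$ in $Q$ whose images converge to $C$ and $A$. The paths $f_0\gamma_n$, $f_1\gamma_n$ and $\alpha_n$ lie in $A_{\eta_n}$ for some $\eta_n\to0$. Since this set is path connected, it contains a free homotopy $H_n(a,t)$ from $f_0\gamma_n$ to $f_1\gamma_n$ which, during an interval of times $t$, consists of constant paths running through the whole of $\alpha_n$. Put $\Psi_n(a,t)=(\gamma_n(a),H_n(a,t))$ on $[0,1]^2$.

Fix $\eps>0$. For large $n$, the image under $\Psi_n$ of every path from $\{t=0\}$ to $\{t=1\}$ comes within $\eps$ of $F$. Otherwise, a limit of such images would contradict the hypothesis. By the crossing property, the set $\{\operatorname{dist}(\Psi_n,F)\le\eps\}$ contains a continuum joining $\{a=0\}$ to $\{a=1\}$. A limit of the images of these continua, as $\eps\to0$ and $n\to\infty$, lies in $F$ and projects onto $C$.
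\end{proof}

\section{Sweepouts induced by antisymmetric functions}\label{induced}

To sweep out a proper subcontinuum, we look for a path that no point moving near the subcontinuum can evade. If every path could be evaded, there would be arbitrarily long sequences of paths, each evading the previous one. Mountain climbing bounds the length of such a sequence.

\begin{thm}\label{sweep}
If $s(X)=0$, then every proper subcontinuum $K$ of $X$ has sweepouts of arbitrarily small width.
\end{thm}

\begin{proof}
Fix $o\in K$ and $x_0\in X\setminus K$, and put $R=\operatorname{dist}(x_0,K)/3$. Let $0<\eps<R/3$, take $\eta$ and $g$ from Lemma \ref{sign}, and put $V=K_\eta$. Using a finite net in $K$, we find $L$ such that each point of $V$ is joined to $o$ by a polygonal path in $V$ of length at most $L$.

Choose a polygonal path in $X_\eta$ from $x_0$ to $o$. For $j=1,2,3$, let $r_j$ be its last point at distance $jR$ from $K$. Each function $g(\cdot,r_j)$ has a constant non-zero sign on $V$. Two of the three signs agree, and we may assume that they are positive. Call the corresponding points $r$ and $r'$, with $r$ farther from $K$. Let $\rho$ and $\rho'$ be the final parts of the path that start at $r$ and $r'$. The connected set $\rho'\cup V$ is at distance at least $R$ from $r$. Hence, by antisymmetry,
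\begin{equation}\label{signs}
g(\cdot,r')>0\ \text{ on }V,\qquad g(r,\cdot)<0\ \text{ on }\rho'\cup V.
\end{equation}

By a \emph{walk} we mean a polygonal path $\xi:[0,1]\to V$ with $\xi(0)=o$. Let $\hat\xi:[-1,1]\to X_\eta$ run through $\rho$ on $[-1,0]$ and agree with $\xi$ on $[0,1]$. A walk $\xi'$ \emph{evades} $\xi$ if there is a map $t:[0,1]\to[-1,1]$ with $t(0)=-1$, $t^{-1}(1)=\{1\}$ and
\[
|\xi'(a)-\hat\xi(t(a))|>4\eps\quad\text{for all }a\in[0,1].
\]

\noindent\textbf{Claim:} Some walk is not evaded by any walk.

\begin{proof}[Proof of the Claim]
Otherwise, for any $N$ there are walks $\xi_0,\dots,\xi_N$ such that $\xi_{i+1}$ evades $\xi_i$ by means of a map $t_i$. Let $\beta:[0,\ell]\to X_\eta$ be the following path, parametrized by arc length. It runs through $\rho'$, then goes from $o$ to $\xi_N(1)$ by a path in $V$ of length at most $L$, and then runs through $\xi_N$ backwards. The last part begins at a time $b_N\le\operatorname{length}(\rho')+L$.

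By descending induction, we find numbers $b_i\in[0,\ell]$ with $b_i<b_{i+1}-2\eps$, and continua
\[
\Gamma_i\subset\{(a,b)\in[0,1]\times[0,\ell]:|\xi_i(a)-\beta(b)|\le\eps\}
\]
joining the side $\{a=0\}$ to the point $(1,b_i)$. This is impossible for large $N$. The last part of $\beta$ provides $\Gamma_N$.

Suppose that $\Gamma_{i+1}$ has been found. By \eqref{signs}, the function $g(\hat\xi_i(a),\beta(b))$ on $[-1,1]\times[0,\ell]$ is negative on the left side and positive on $[0,1]\times\{0\}$. By the crossing property, its zero set contains a continuum $\Gamma$ joining $[-1,0]\times\{0\}$ to a point $e$ of the top side or the right side. On $\Gamma$ we have $|\hat\xi_i(a)-\beta(b)|\le\eps$.

By Lemma \ref{climb}, the set $\{((a,b),a')\in\Gamma\times[0,1]:t_i(a')=a\}$ contains a continuum projecting onto $\Gamma$. Let $\Gamma'\subset[0,1]\times[0,\ell]$ be its image under the map $((a,b),a')\mapsto(a',b)$. Then $|\xi_{i+1}(a')-\beta(b)|>3\eps$ on $\Gamma'$, so $\Gamma'$ misses $\Gamma_{i+1}$. As $\Gamma'$ meets the bottom side, it cannot meet the top side. Thus $e=(1,b_i)$ for some $b_i$, and $(1,b_i)\in\Gamma'$ because $t_i^{-1}(1)=\{1\}$. The crossing property now gives $b_i<b_{i+1}$, and therefore
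\[
b_{i+1}-b_i\ge|\beta(b_i)-\xi_{i+1}(1)|-|\beta(b_{i+1})-\xi_{i+1}(1)|>2\eps .
\]
The component of $e$ in $\Gamma\cap\{a\ge0\}$ reaches $\{a=0\}$, and we take it as $\Gamma_i$.
\end{proof}

Let $\xi$ be given by the Claim, and put $k(x,t)=|x-\hat\xi(t)|-4\eps$ on $V\times[-1,1]$. The open set $\{k>0\}$ has a component $O$ containing $V\times\{-1\}$. This component misses $V\times\{1\}$, since otherwise a polygonal path in $O$ starting at $(o,-1)$ would give a walk evading $\xi$. Define $h=-k$ on $O$ and $h=\max(k,0)$ elsewhere. Extend $h$ by $h(x,1)+t-1$ for $t\in[1,2]$. After rescaling the time interval, $h$ restricts to a sweepout of $K$ of width at most $8\eps$.
\end{proof}

\section{The span of proper subcontinua}\label{proper}

\begin{thm}\label{sub}
If $X$ is tree-like and $s(X)=0$, then every proper subcontinuum $K$ of $X$ has span zero.
\end{thm}

\begin{proof}
Suppose that $Z\subset K\times K$ is a continuum with equal projections on which $|x-y|\ge\delta>0$. By Theorem \ref{sweep}, $K$ has a sweepout $h$ of width less than $\delta$. By Lemma \ref{climb}, the incidence set
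\[
\Omega=\{(x,y,t)\in Z\times[0,1]:h(y,t)=0\}
\]
contains a continuum projecting onto $Z$. We regard $x,y,t$ as functions on $\Omega$. By the choice of $h$, we have $h(x,t)\ne0$ on $\Omega$.

By Zorn's lemma, there is a minimal continuum $C\subset\Omega$ such that one of $x(C)$, $y(C)$ contains the other. These two sets are equal. Indeed, if for instance $x(C)\subsetneq y(C)$, Theorem \ref{davis}(i) gives a proper subcontinuum $C'$ with $y(C')=x(C)\supset x(C')$. Write $Y=x(C)=y(C)$. This continuum is not a point, and by minimality $x$ maps no proper subcontinuum of $C$ onto it.

Call a subcontinuum $P\subset Y$ \emph{two-sided} if $P\subset K_0\cap K_1$ for two subcontinua $K_0,K_1$ of $Y$, neither of which contains the other.

\medskip
\noindent\textbf{Claim 1:} $Y$ is not a limit of two-sided continua.

Suppose that two-sided continua $P_n$ converge to $Y$. Choose continua $C_n\subset C$ with $x(C_n)=P_n$. Every limit of the $C_n$ is mapped onto $Y$ by $x$, so $C_n\to C$. Choose $\tau>0$ such that $h(x(c'),t(c))\ne0$ whenever $c,c'\in C$ and $|t(c)-t(c')|\le\tau$. Fix $n$ so large that $t(C)\subset t(C_n)+[-\tau,\tau]$.

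Apply Lemma \ref{climb} to the zero set of $t(c')+\theta-t(c)$, where $c\in C$ and $(c',\theta)\in C_n\times[-\tau,\tau]$. On the resulting continuum,
\[
h(y(c),t(c))=0\ne h(x(c'),t(c)).
\]
So the pairs $(x(c'),y(c))$ form a continuum $E\subset P_n\times Y$ that misses the diagonal and has $\pi_2(E)=Y$. Take $K_0,K_1\supset P_n$ as in the definition, with $a_0\in K_0\setminus K_1$ and $a_1\in K_1\setminus K_0$. The continuum
\[
E\cup(K_1\times\{a_0\})\cup(K_0\times\{a_1\})
\]
misses the diagonal and contains $(a_1,a_0)$ and $(a_0,a_1)$. This contradicts $s(X)=0$.

\medskip
\noindent\textbf{Claim 2:} Every decomposable subcontinuum $L\subset Y$ is a limit of two-sided continua.

Write $L=L_0\cup L_1$ with proper subcontinua $L_j$. Choose order arcs $L_j(a)$, $a\in[0,1]$, from a common point to $L_j$. Shorten the first arc, and then the second, so that each ends at the first moment at which the union with the end of the other is $L$. Keeping the notation, for $a<1$ the continua $L_0(a)\cup L_1$ and $L_0\cup L_1(a)$ are proper in $L$ and have union $L$. Neither contains the other. So $L_0(a)\cup L_1(a)$ is two-sided, and it converges to $L$ as $a\to1$.

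\medskip
Let $\mu$ be a Whitney map for $Y$. By the two claims, there is $\lambda\in(0,\mu(Y))$ such that every subcontinuum $P$ with $\mu(P)\ge\lambda$ is indecomposable. A subcontinuum $P'$ that meets such a $P$ either contains it or is contained in it, because $P\cup P'$ is indecomposable. Hence the compact set $\bar Y=\mu^{-1}(\lambda)$ is a partition of $Y$ into proper subcontinua. The natural map $q:Y\to\bar Y$ is continuous and has connected fibers, so $\bar Y$ is tree-like. It is also hereditarily indecomposable, since the preimage of a decomposable subcontinuum would be decomposable.

We check that $qx\ne qy$ everywhere on $C$. Suppose that $x(c),y(c)\in P\in\bar Y$. On an order arc from $c$ to $C$, let $C'$ be the last continuum with $x(C')\cup y(C')\subset P$. Each later continuum has an image under $x$ or $y$ that contains $P$. By continuity, $x(C')=P$ or $y(C')=P$. This contradicts the minimality of $C$. Thus, placing $\bar Y$ in the Hilbert cube $Q$, we have $|qx-qy|\ge\delta'>0$ on $C$.

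Every sweepout $h'$ of $K$ induces a sweepout $\bar h$ of $\bar Y$: let $\bar h(P,t)$ be the point of the interval $h'(P\times\{t\})$ closest to $0$. Its slices are the images under $q$ of the slices of $h'$ in $Y$. By Theorem \ref{sweep}, we may assume that $\bar h$ has width less than $\delta'$. For small $\tau>0$, the sets $\{|\bar h(\cdot,t)|\le2\tau\}$ have diameter less than $\delta'$ and are empty for $t=0,1$. Extend $\bar h$ to $Q\times[0,1]$, and take $T,p,\iota$ as in \eqref{nerve} for $\bar Y$. For small $\eta$, Theorem \ref{lift} applies to
\[
U=\{(v,t)\in T\times[0,1]:|\bar h(\iota v,t)|<\tau\}
\]
and gives $\varphi:\bar Y\to(0,1)$ with $|\bar h(P,\varphi(P))|\le2\tau$ for all $P$. The fibers of $\varphi$ then have diameter less than $\delta'$. So $\varphi qx-\varphi qy$ has a constant non-zero sign on $C$. This is impossible, because $\varphi qx$ and $\varphi qy$ have the same maximum.
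\end{proof}

\section{Tree-like continua}\label{tree}

\subsection{Auxiliary lemmas}

The first lemma records what we need from Theorem \ref{sub}.

\begin{lem}\label{onto}
Let $X$ be a non-degenerate tree-like continuum with $s(X)=0$, and let $B$, $C$ be continua.
\begin{itemize}
\item[(i)] If $f,f':C\to X$ agree at no point and $f'$ is onto, then $f$ is onto.
\item[(ii)] If $f:C\to X$ and $f':B\to X$ are onto, then $\{(c,b):f(c)=f'(b)\}$ contains a continuum on which $(c,b)\mapsto f(c)$ is onto $X$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Theorem \ref{davis}(i), there is a subcontinuum $C'$ with $f'(C')=f(C)\supset f(C')$. If $f(C)\ne X$, this contradicts Theorems \ref{sub} and \ref{davis}(ii).

(ii) Take proper subcontinua $P_n\to X$, and continua $C_n\subset C$, $B_n\subset B$ with $f(C_n)=f'(B_n)=P_n$. By Theorems \ref{sub} and \ref{davis}(ii), every subcontinuum of $C_n\times B_n$ projecting onto $B_n$ meets $\{f(c)=f'(b)\}$. By Lemma \ref{climb}, this set contains a continuum projecting onto $C_n$. Take a limit.
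\end{proof}

We say that a compact set \emph{cuts} between two sets if it meets every continuum that meets both of them. This property passes to larger sets and to limits. The next lemma is the step that fails for the solenoid.

\begin{lem}\label{cut}
Let $C$ be a continuum and $T$ a finite tree. Let $G^-,G^+\subset C\times T$ be graphs of maps $C\to T$, and let $h:C\times T\to\R$ be negative on $G^-$ and positive on $G^+$. Then $h^{-1}(0)$ has a component $E_0$ with the following property. For every map $\pi:C'\to C$ from a continuum, the preimage of $E_0$ in $C'\times T$ contains a continuum that cuts between the preimages of $G^-$ and $G^+$.
\end{lem}

\begin{proof}
Call a compact set a \emph{wall} if it contains the zero set of a function that is negative on $G^-$ and positive on $G^+$. Walls cut between $G^-$ and $G^+$.

Suppose that $h^{-1}(0)$ is a finite disjoint union of compact sets $A_j$. We show that some $A_j$ is a wall. Choose open sets $O_j\supset A_j$ whose closures are disjoint and miss $G^\pm$. After scaling, $|h|\ge1$ outside $\bigcup O_j$. Put $\theta=\pi(1+\tilde h)$, where $\tilde h$ is $h$ truncated to $[-1,1]$. The function equal to $e^{i\theta}$ on $O_j$ and to $1$ elsewhere is continuous. Since $C\times T$ deformation retracts onto $G^-$, this function equals $e^{i\theta_j}$ for a real function $\theta_j$ vanishing on $G^-$. By connectedness, $\sum\theta_j=\theta$. On $G^+$ we have $\theta=2\pi$, so some $\theta_j$ is a non-zero constant multiple of $2\pi$ there. One of the functions $\pm\theta_j-\pi$ then shows that $A_j$ is a wall.

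Take successively finer partitions of this kind, whose nested cells intersect in the components of $h^{-1}(0)$. By K\"onig's lemma, there is a decreasing sequence of walls $W_n$ whose intersection is a component $E_0$. In particular, $E_0$ cuts between $G^-$ and $G^+$.

Now let $C'\to C$ be given. The preimage of $W_n$ is a wall in $C'\times T$. By what we have just proved, it contains a continuum that cuts between the preimages of $G^\pm$. A limit of these continua has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Suppose that $Z\subset X\times X$ is a continuum with equal projections on which $|x-y|\ge10\eps>0$. By Theorem \ref{sub}, both projections are onto $X$. Take $\eta<\eps$ and $g$ from Lemma \ref{sign}. We may assume that $g>0$ on $Z$. Lemma \ref{onto}(ii), applied to the two projections of $Z$, gives a continuum $C$ and maps $u^-,u,u^+:C\to X$ such that $u$ is onto and the pairs $(u^+,u)$ and $(u,u^-)$ take values in $Z$. Thus
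\begin{equation}\label{triple}
|u^\pm-u|\ge10\eps,\qquad g(u^-,u)<0<g(u^+,u).
\end{equation}

Take $T,p,\iota$ as in \eqref{nerve}, and give $T$ a path metric. Choose $\kappa>0$ such that points of $T$ within distance $\kappa$ have images under $\iota$ within distance $\eps$. Let $m_0$ be the largest size of a subset of $T$ whose points are more than $\kappa$ apart. For a map $f:B\to X$ from a continuum, write
\[
G(f)=\{(b,pf(b)):b\in B\},\qquad N_r(f)=\{(b,v)\in B\times T:|\iota v-f(b)|\le r\}.
\]
Call a map $\pi:C'\to C$ from a continuum \emph{admissible} if $u\pi$ is onto $X$.

\medskip
\noindent\textbf{Claim:} After composing $u$ and $u^\pm$ with an admissible map, and renaming its domain $C$, there is a map $w:C\to X$ with $G(w)\subset N_\eps(u)$ and the following property. For every admissible $\pi$, the component of $N_{2\eps}(u\pi)$ containing $G(w\pi)$ cuts between $G(u^-\pi)$ and $G(u^+\pi)$.

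\begin{proof}[Proof of the Claim]
Consider an admissible $\pi:C'\to C$ together with maps $w_1,\dots,w_m:C'\to X$ such that the sets $G(w_j)$ lie in $N_\eps(u\pi)$ and in different components of $N_{2\eps}(u\pi)$. An example with $m=1$ is $w_1=u\pi$. For fixed $c\in C'$, the points $pw_j(c)$ are more than $\kappa$ apart, so $m\le m_0$. Choose these data with $m$ maximal, and rename $C'$ as $C$. For any further admissible $\pi$, the sets $G(w_j\pi)$ still lie in different components of $N_{2\eps}(u\pi)$.

The function $h(c,v)=g(\iota v,u(c))$ has zero set $N_\eps(u)$. It is negative on $G(u^-)$ and positive on $G(u^+)$. This follows from \eqref{triple}, because the segment from $u^\pm(c)$ to $\iota pu^\pm(c)$ lies in $X_\eta$ and stays farther than $\eps$ from $u(c)$. Let $E_0$ be given by Lemma \ref{cut}.

Let $\pi:C'\to C$ be admissible, and let $E\subset N_\eps(u\pi)$ be a continuum lying over $E_0$ that cuts between $G(u^-\pi)$ and $G(u^+\pi)$. The set $\{(c,x)\in C'\times X:(c,p(x))\in E\}$ cuts between the graphs of $u^-\pi$ and $u^+\pi$. By Lemma \ref{climb}, it contains a continuum $C''$ projecting onto $C'$. The induced map $\pi'':C''\to C$ is admissible. The second coordinate $w':C''\to X$ satisfies $G(w')\subset N_\eps(u\pi'')$, and $G(w')$ projects into $E$. By the maximality of $m$, the set $G(w')$ lies in the same component of $N_{2\eps}(u\pi'')$ as some $G(w_j\pi'')$.

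Projecting to $C'\times T$, we see that $E$ and $G(w_j\pi)$ lie in the same component of $N_{2\eps}(u\pi)$. So this component cuts as required. Projecting to $C\times T$, we see that $E_0$ and $G(w_j)$ lie in the same component of $N_{2\eps}(u)$. Hence $j$ does not depend on $\pi$, and we take $w=w_j$.
\end{proof}

Note that $|w-u|<2\eps$, so $|u^\pm-w|>8\eps$. By Lemma \ref{onto}(i), for any map $\pi$ from a continuum to $C$, if one of $u\pi$, $u^-\pi$, $u^+\pi$, $w\pi$ is onto, then all four are.

We construct a continuum $C^*$ and admissible maps $\pi_\omega:C^*\to C$, indexed by the words $\omega$ of length at most $m_0$ in the letters $+$ and $-$, such that
\begin{equation}\label{words}
w\pi_{\omega\pm}=u^\pm\pi_\omega .
\end{equation}
Begin with $C^*=C$ and the identity map for the empty word. To add a word $\omega\pm$, apply Lemma \ref{onto}(ii) to $u^\pm\pi_\omega$ and $w$. Replace $C^*$ by the resulting subcontinuum of $C^*\times C$, compose the old maps with the first projection, and let $\pi_{\omega\pm}$ be the second projection. The new map is admissible. By the previous paragraph and \eqref{words}, admissibility then spreads to all the old maps.

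Put $G_\omega=G(w\pi_\omega)$, and let $M_\omega$ be the component of $N_{2\eps}(u\pi_\omega)$ containing $G_\omega$. These continua in $C^*\times T$ have three properties:
\begin{itemize}
\item[(a)] $M_\omega$ cuts between $G_{\omega-}$ and $G_{\omega+}$, by the Claim and \eqref{words};
\item[(b)] $M_\omega\cap M_{\omega\pm}=\emptyset$, because $M_\omega\subset N_{4\eps}(w\pi_\omega)$ and $|w\pi_{\omega\pm}-w\pi_\omega|>8\eps$;
\item[(c)] for each $c\in C^*$, $M_\omega$ contains the closed $\kappa$-ball of $\{c\}\times T$ centered at its point on $G_\omega$.
\end{itemize}

Let $\omega_0$ be the empty word and $\omega_1=+$. For $1\le i<m_0$, choose $\omega_{i+1}\in\{\omega_i-,\omega_i+\}$ so that $M_{\omega_i}$ cuts between $G_{\omega_{i-1}}$ and $G_{\omega_{i+1}}$. One of the two choices works. Otherwise, $G_{\omega_{i-1}}$ and two continua meeting it would join $G_{\omega_i-}$ to $G_{\omega_i+}$ outside $M_{\omega_i}$, contrary to (a).

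The continua $M_{\omega_0},\dots,M_{\omega_{m_0}}$ are pairwise disjoint. Indeed, suppose that $M_{\omega_i}$ meets $M_{\omega_j}$, with $j-i>0$ as small as possible. By (b), $j\ge i+2$. Then
\[
M_{\omega_{i+2}}\cup\dots\cup M_{\omega_j}\cup M_{\omega_i}
\]
misses $M_{\omega_{i+1}}$. To compare its members we use the following relation between continua that miss $M_{\omega_{i+1}}$: they are \emph{on the same side} if a continuum missing $M_{\omega_{i+1}}$ meets both. This is an equivalence relation, under which $M_{\omega_i}$ is on the same side as $M_{\omega_j}$ but not as $M_{\omega_{i+2}}$. To reach a contradiction, it suffices to show that $M_{\omega_k}$ and $M_{\omega_{k+1}}$ are on the same side for $i+2\le k<j$.

Fix $c\in C^*$, and let $v_k$ be the point of $G_{\omega_k}$ in the tree $\{c\}\times T$. For $i+1\le k<j$, the arc from $v_k$ to $v_{k+1}$ contains a subarc $I_k$ that joins $M_{\omega_k}$ to $M_{\omega_{k+1}}$ and meets each of them only at an endpoint. We show by induction on $k$ that $I_k$ misses $M_{\omega_l}$ for $i+1\le l<k$. If not, take the largest $l$ for which they meet. A part of $I_k$ then joins $M_{\omega_{k+1}}$ to $M_{\omega_l}$ outside $M_{\omega_k}$. If none of $I_l,\dots,I_{k-2}$ meets $M_{\omega_k}$, adding these arcs and $M_{\omega_l},\dots,M_{\omega_{k-1}},M_{\omega_{k+1}}$ contradicts the cutting property of $M_{\omega_k}$. Otherwise, take the largest $n\le k-2$ such that $I_n$ meets $M_{\omega_k}$. A part of $I_n$ joins $M_{\omega_n}$ to $M_{\omega_k}$ outside $M_{\omega_{n+1}}$. Add to it $M_{\omega_n}$, the sets $M_{\omega_{n+2}},\dots,M_{\omega_k}$, and the arcs $I_{n+2},\dots,I_{k-1}$, which miss $M_{\omega_{n+1}}$ by induction. This contradicts the cutting property of $M_{\omega_{n+1}}$. Hence $I_k$ misses $M_{\omega_{i+1}}$ for $i+2\le k<j$, as needed.

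By (c), the $m_0+1$ points $v_0,\dots,v_{m_0}$ are more than $\kappa$ apart. This contradicts the definition of $m_0$ and proves Theorem \ref{A}. \qed

\section{Plane continua}\label{plane}

Let $\mathcal A$ be the annulus obtained from the strip $\{a\le b\le a+1\}$ by identifying $(a,b)$ with $(a+1,b+1)$. The exchange of the two points of a pair is the involution $(a,b)\mapsto(b,a+1)$ of $\mathcal A$. It acts on the core circle as a half turn.

\begin{proof}[Proof of Theorem \ref{D}]
Let $\eps>s(\gamma)$, and take $g$ from Lemma \ref{sign} applied to $\gamma$. Identify $\R^2$ with $\mathbb C$. For $x,y\in X$ with $|x-y|>\eps$, consider the map of tori
\[
\Theta_{x,y}:\gamma\times\gamma\to(\R/2\pi\mathbb Z)^2,\qquad
\Theta_{x,y}(x',y')=\Big(\arg\frac{x'-x}{x-y},\ \arg\frac{y'-y}{y-x}\Big).
\]
It has degree one, since $\gamma$ encloses $x$ and $y$. If $\Theta_{x,y}(x',y')=(0,0)$, then $x',x,y,y'$ lie on a line in this order, so $g(x',y')\ne0$. Hence the degree $n_\pm(x,y)$ of $\Theta_{x,y}$ over $(0,0)$ on the open set $\{\pm g>0\}$ is defined. It is locally constant in $(x,y)$, and $n_++n_-=1$. Exchanging the factors in both tori gives $n_+(y,x)=n_-(x,y)$. So $n_+-n_-$ is locally constant, antisymmetric and never zero. No symmetric continuum can therefore lie in $\{(x,y)\in X\times X:|x-y|>\eps\}$, and $s(X)\le s(\gamma)$.

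Now let $0<\eps<s(\gamma)$. Some component of the open set $\{|\gamma(a)-\gamma(b)|>\eps\}\subset\mathcal A$ is invariant under the involution. Take a path in it from a point to its image. This path, followed by its own image, is a loop of odd degree in $\mathcal A$. The loop meets every sweepout, so $\mathcal S(\gamma)\ge\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We first show that if $s(X)=0$, then $X$ has empty interior and does not separate the plane. The first assertion holds because a round circle has positive symmetric span. For the second, suppose that the origin lies in a bounded component of $\R^2\setminus X$. Apply Lemma \ref{sign} with $\eps=\operatorname{dist}(0,X)/2$. The set $X_\eta$ contains a loop $\gamma$ winding once around the origin. Let $f:\R\to\R$ be a continuous argument of $\gamma$. The map
\[
(a,b)\mapsto\big(f(b)-f(a)-\pi,\ g(\gamma(a),\gamma(b))\big)
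\]
sends $\mathcal A$ to $\R^2\setminus\{0\}$ and changes sign under the involution. So it has odd degree on the core circle. But it is constant on the boundary circle $\{a=b\}$, a contradiction.

A non-separating plane continuum with empty interior is tree-like \cite{Bin}. Hence (1) implies (2), by Theorem \ref{A}.

Assume (2). Then $s(X)=0$, so by the first paragraph $X$ is the limit of simple closed curves $\gamma_n$ enclosing it. Suppose that $\mathcal S(\gamma_n)>\eps>0$ for infinitely many $n$. By the crossing property, the set $\{|\gamma_n(a)-\gamma_n(b)|\ge\eps\}$ contains a continuum in the strip joining $\{a=0\}$ to $\{a=2\}$. Along it, both $\gamma_n(a)$ and $\gamma_n(b)$ cover the whole curve. Passing to the limit gives $\sigma(X)\ge\eps$, a contradiction. Thus (2) implies (3).

Finally, (3) implies (1) by Theorem \ref{D}.
\end{proof}

\section{Examples}\label{examples}

\begin{exam}\label{ex-solenoid}
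The dyadic solenoid has symmetric span zero, by an observation of Cook reported in \cite{Dav}. Its span is positive, as the graph of a non-trivial translation shows. So tree-likeness cannot be dropped from Theorem \ref{A}. The non-degenerate proper subcontinua of the solenoid are arcs, so it does satisfy the conclusions of Theorems \ref{sweep} and \ref{sub}.
\end{exam}

\begin{exam}
Hoehn \cite{Hoe2} found uncountably many disjoint copies in the plane of a tree-like continuum that is not arc-like. So the conclusion of Theorems \ref{A} and \ref{B} cannot be strengthened from span zero to arc-likeness.
\end{exam}

\end{document}
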